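\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{lemma}{Lemma}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cO}{{\cal O}}

\begin{document}

\title{Finite-range observables in ${\cal PT}$-symmetric quantum
lattices with positive ${\cal P}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

We determine which smooth metrics $\Theta=\cQ f(H)$ of the Legendre
lattice of Znojil and Geyer admit a finite-range observable that does
not commute with $H$. On the infinite lattice one exists if and only if
$f'(x)/f(x)$ or $f(-x)/f(x)$ is a rational function. Nothing is assumed
about the growth or regularity of its matrix elements. The problem is
solved for all Gegenbauer lattices, and further solutions appear
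precisely at integer values of their parameter. When $f'/f$ is not
rational we list all observables of the Legendre lattice of any given
range, also for long finite lattices. The horizon of the tridiagonal
metric, previously estimated numerically, is found exactly, together
with an observable that has an exceptional point there.

\vspace{5mm}
\noindent
{\it PACS:} 03.65.-w; 03.65.Ca; 02.30.Gp\\
{\it Keywords:} PT-symmetry; Hilbert-space metric; Legendre oscillator;
local observables; Pearson equation; exceptional points.

\section{The formalism}

The metric of a ${\cal PT}$-symmetric quantum system is usually a
product of parity and charge \cite{Carl}. Znojil and Geyer \cite{ZG}
put a positive matrix $\cQ$ in the place of parity, so that
\be
\Theta=\cQ\,\cC,\qquad H^\dagger\cQ=\cQ H,\qquad [\cC,H]=0 .
\ee
The charge $\cC>0$ is then free. Each choice selects its own
observables \cite{SGH}, the solutions $\Lambda$ of Dieudonn\'e's
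equation
\be
\Lambda^\dagger\Theta=\Theta\Lambda .
\label{dieu}
\ee
For the $N$-site Legendre lattice, Ref.~\cite{ZG} lists the metrics and
gives a test for a single $\Lambda$ with known eigenvectors. It does
not determine which metrics allow a second observable that is local in
the same sense as $H$. We answer this question for the Gegenbauer
lattices with parameter $a>0$, the Legendre lattice being $a=1/2$.

A matrix has {\em range} $r$ if its elements vanish for $|m-n|>r$. For
such a matrix Eq.~(\ref{dieu}) contains only finite sums, and we read
it element by element, also at $N=\infty$. An observable is {\em
trivial} if it is a polynomial in $H$.

The spectrum of $H$ is simple and lies in $[-1,1]$, so $\cC=f(H)$. We
assume throughout that
\be
f\in C^\infty[-1,1],\qquad f>0 .
\ee
At a fixed finite $N$ this covers every metric. At $N=\infty$
smoothness means that the elements of $\cQ^{1/2}\cC\cQ^{-1/2}$ decay
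away from the diagonal faster than any power. Write
$f(\cos\theta)=\Phi(e^{i\theta})$ with
$\Phi(z)=\sum_{d\in\mathbb Z}f_dz^d$ and $f_{-d}=f_d$. Three conditions
will occur.

\begin{itemize}
\item[(D)] $f'(x)/f(x)$ is rational.
\item[(R)] $f(-x)/f(x)$ is rational.
\item[(S)] $\lambda(z)\Phi(z)=\mu(qz)\Phi(qz)$ holds coefficient by
coefficient, for some complex $q\ne0,1$ and some nonzero Laurent
polynomials $\lambda,\mu$.
\end{itemize}

\noindent
Condition (R) is the case $q=-1$ of (S). Let $\Pi={\rm diag}((-1)^n)$.
Let $\nu_r$ and $\nu_r^{(N)}$ be the real dimensions of the spaces of
observables of range $r$ on the infinite and the $N$-site lattice. We
prove four claims, of which [r2] is the main one.

\begin{itemize}
\item[{[r1]}] If $f$ is rational, then $\nu_r=\infty$ and
$\nu_r^{(N)}\ge N$ for some $r$. Otherwise $\nu_r<\infty$ for every
$r$, and $\nu_r^{(N)}\le\nu_r$ for $N\ge N_0(a,f,r)$.

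\item[{[r2]}] For non-integer $a$, and so for the Legendre lattice, the
infinite lattice has a nontrivial finite-range observable {\em if and
only if} (D) or (R) holds. For integer $a$ it has one {\em if and only
if} (D) or (S) holds.

\item[{[r3]}] Let $a$ be non-integer and let (D) fail. The observables
of range $r$ are exactly
\be
\Lambda=u(H)+v(H)\Pi,\qquad f(x)v(x)=f(-x)\bar v(-x),
\label{list}
\ee
where $u,v$ are polynomials of degree at most $r$ and $u$ is real.
This holds at $N=\infty$ and for all sufficiently large finite $N$.

\item[{[r4]}] The tridiagonal metric $\cQ(1+2\alpha H)$ is positive
exactly for $|\alpha|<\gamma^{(N)}=1/(2E_{\max})$, where $E_{\max}$ is
the largest energy, and $\gamma^{(N)}$ decreases to $1/2$. The
observable $\Pi(1+2\alpha H)$ has exceptional points at
$\alpha=\pm\gamma^{(N)}$.
\end{itemize}

\section{An exactly solvable family of lattices}

Number the sites by $n=0,1,\ldots$. The Gegenbauer recurrence
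\cite{Szego} gives a tridiagonal $H$ with zero diagonal and a diagonal
$\cQ$,
\be
H_{n,n+1}=\frac{n+1}{2n+2a},\quad
H_{n,n-1}=\frac{n+2a-1}{2n+2a},\quad
\cQ_{nn}=\frac{(n+a)\,n!}{(2a)_n}.
\label{model}
\ee
The $N$-site lattice is their truncation. Conjugation by $\cQ^{1/2}$
preserves ranges, and we apply it to all operators. It turns $H$ into
the symmetric matrix $J$ with
\be
J_{n-1,n}=b_n=\frac12\sqrt{1-\frac{a(a-1)}{(n+a)(n+a-1)}}
=\frac12-\frac{a(a-1)}{4n^2}+O(n^{-3}).
\label{bn}
\ee
This is multiplication by $x$ in the basis of orthonormal polynomials
$p_n$ of the weight $w_a=(1-x^2)^{a-1/2}$. Finite-range matrices act on
polynomials, and $\Pi$ acts as $x\to-x$. Equation~(\ref{dieu}) becomes
$F\Lambda=\Lambda^\dagger F$ with $F=f(J)$.

We complexify this equation. A {\em pair} consists of finite-range
matrices with $F\Lambda=\Lambda'F$, and $\cM_r$ is the space of pairs
of range $r$. The observables are the fixed points of the antilinear
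involution
$(\Lambda,\Lambda')\mapsto(\Lambda'^\dagger,\Lambda^\dagger)$, so
$\dim_{\mathbb C}\cM_r=\nu_r$. Multiplying both members of a pair by
$J$, on the left or on the right, gives another pair.

Put $\lambda_k(n)=\Lambda_{n+k,n}$ and $\mu_k(n)=\Lambda'_{n,n+k}$ for
$|k|\le r$, and collect these numbers in a vector $X(n)$. The $(m,n)$
equation of a pair reads
\be
\sum_kF_{m,n+k}\,\lambda_k(n)=\sum_k\mu_k(m)\,F_{m+k,n}.
\label{mn}
\ee
It couples only $X(m)$ and $X(n)$.

\subsection{The charge far from the boundary}

Call a sequence {\em expandable} if it has an asymptotic expansion in
nonnegative powers of $1/n$.

\begin{lemma}\label{L1}
For fixed $i,j$ the sequence $F_{n+i,n+j}$ is expandable and equals
$f_{i-j}+O(n^{-2})$.
\end{lemma}

\begin{proof}
Use the Chebyshev series $f=f_0+2\sum_{l\ge1}f_lT_l$, whose
coefficients decay faster than any power. Let $l'=l+|i|+|j|+1$. The
element $T_l(J)_{n+i,n+j}$ involves only the sites $n+t$ with
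$|t|\le l'$. On these sites $J=J_0+\Delta(\epsilon)$, where
$\epsilon=1/n$ and $J_0$ has off-diagonal elements $1/2$. By
(\ref{bn}), $\Delta$ is holomorphic for $|\epsilon|\le\delta/l'$ and
$\|\Delta\|\le C|\epsilon|^2$ there, with $C,\delta$ depending only on
$a$. Shrink $\delta$ so that $l^2\|\Delta\|\le1/2$.

For $t_k=T_k(J_0+\Delta)$ the Chebyshev recurrence gives
\[
t_k=T_k(J_0)+U_{k-1}(J_0)\Delta
+2\sum_{e=1}^{k-1}U_{k-1-e}(J_0)\,\Delta\,t_e .
\]
Since $\|U_e(J_0)\|\le e+1$, the number $M=\max_{0\le k\le l}\|t_k\|$
obeys $M\le1+l^2\|\Delta\|M$. Hence $M\le2$. By Cauchy's estimates, the
Taylor polynomial of degree $p-1$ in $\epsilon$ approximates our
element with error $O((l'/n)^p)$ for $n\ge2l'/\delta$. The same bound
holds for smaller $n$ because $\|T_l(J)\|\le1$. The constant term is
$(\delta_{i-j,l}+\delta_{j-i,l})/2$, and there is no linear term. Now
sum over $l$.
\end{proof}

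For the truncation $J^{(N)}$ we have $T_l(J^{(N)})_{mn}=T_l(J)_{mn}$
when $l<2N-m-n$. Therefore
\be
|f(J^{(N)})_{mn}-F_{mn}|\le4\sum_{l\ge2N-m-n}|f_l| .
\label{trunc}
\ee

\subsection{Claim [r1]}\label{sr1}

Let $f=p/s$, with real polynomials having no zeros on $[-1,1]$. For
every real diagonal $A$ the matrix $\Lambda=s(J)Ap(J)$ is an
observable, since $F\Lambda=p(J)Ap(J)$. This proves the first half of
[r1].

From now on in this subsection $f$ is not rational. Then {\em no
nonzero pair has finite support}. Indeed, a nonzero pair has
$\Lambda\neq0$ because $F$ is invertible, so $\Lambda u\ne0$ for some
polynomial $u$. Finite support would make $f\,\Lambda u=\Lambda'(fu)$ a
polynomial.

Next, the vectors $(f_{d+k})_{|k|\le r}$ with $d\ge1$ span
$\mathbb C^{2r+1}$. Otherwise the $f_d$ would obey a recurrence with
constant coefficients, and $\sum_{d\ge0}f_dz^d$ and $f$ would be
rational (Kronecker's criterion). Choose $2r+1$ independent vectors
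among them, with $d\le L$.

By Lemma~\ref{L1} and Cramer's rule, for large $n$ the corresponding
equations $(n-d,n)$ can be solved for the $\lambda_k(n)$, and the
equations $(n,n-d)$ for the $\mu_k(n)$. This expresses $X(n)$ through
$X(n-1),\ldots,X(n-L)$. Replacing $d$ by $-d$ expresses $X(n)$ through
$X(n+1),\ldots,X(n+L)$. So $Y(n)=(X(n),\ldots,X(n+L-1))$ obeys
\be
Y(n+1)=A(n)Y(n),\qquad Y(n)=\tilde A(n)Y(n+1)
\label{rec}
\ee
for large $n$, with expandable $A$ and $\tilde A$. If $Y(n)=0$ for one
such $n$, the pair has finite support and vanishes. Thus
$\nu_r\le2L(2r+1)$.

By (\ref{trunc}), the forward elimination also works on $N$ sites for
$n_1\le n\le N-n_1$. Here $n_1$ and the bounds on the coefficients do
not depend on $N$. Let $\pi=(X(0),\ldots,X(n_1))$, and suppose that
$\nu_r^{(N)}>\nu_r$ for infinitely many $N$. For each of them there is
a nonzero $N$-site pair whose $\pi$ is orthogonal to $\pi(\cM_r)$.

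If $\pi\ne0$ infinitely often, normalize $|\pi|=1$. The recurrence
bounds each $X(n)$ uniformly in $N$, so a subsequence converges
elementwise to a member of $\cM_r$. Its $\pi$ is a unit vector
orthogonal to $\pi(\cM_r)$, which is absurd.

Otherwise $\pi=0$ infinitely often, and these pairs are supported in a
corner of bounded size at the far end of the lattice. Count the sites
from that end. Then $J^{(N)}$ and $f(J^{(N)})$ converge elementwise to
$J$ and $F$ of the lattice $a=1$. A normalized limit is a nonzero pair
of that lattice with finite support, which is impossible. This proves
[r1].

\subsection{Sufficiency in claim [r2]}

{\em Case (D).} Let $f'/f=\tau/\sigma$ with real polynomials, and put
\be
\Lambda=i\Big[(1-x^2)\Big(\sigma\partial_x+\frac{\sigma'+\tau}{2}\Big)
-\Big(a+\frac12\Big)x\sigma\Big].
\label{pearson}
\ee
Integration by parts shows that $\Lambda$ is symmetric for the weight
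$fw_a$. For $f=\sigma=1$, $\tau=0$ it is symmetric for $w_a$ and raises
degrees by one, so it is tridiagonal. Hence $(1-x^2)\partial_x$ is
tridiagonal and (\ref{pearson}) always has finite range. It is
nontrivial because $[x,\Lambda]=-i(1-x^2)\sigma$.

{\em Case (R).} The matrix $v(J)\Pi$ is an observable exactly when $v$
satisfies (\ref{list}). Let $\rho(x)=f(-x)/f(x)$. Then $1+\rho$
satisfies that condition, and so does its product with a real even
polynomial that clears the denominator.

{\em Case (S), $a$ integer.} We may assume $q\ne\pm1$. First let $a=1$.
Write $\lambda(z)=\sum\lambda_kz^k$ and $\mu(z)=\sum\mu_kz^{-k}$.
Condition (S) says that $\lambda_k(n)=q^n\lambda_k$ and
$\mu_k(n)=q^n\mu_k$ solve (\ref{mn}) on the whole line $\mathbb Z$,
with $F_{mn}$ replaced by $f_{m-n}$. Add the mirror image of this
solution under $n\to-n$. The sum preserves odd sequences, and odd
sequences restricted to $n\ge1$ form the lattice $a=1$.

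We obtain a pair whose distant elements are
$q^n\lambda_k+q^{-n}\lambda_{-k}$. They are not constant along all
diagonals, so $\Lambda$ is not a polynomial in $J$. Its real or
imaginary part under the involution is a nontrivial observable
$\Lambda_1$.

For integer $a\ge2$ put $\omega=(1-x^2)^{a-1}$ and
$\Lambda=\Lambda_1\omega$. It is symmetric for $fw_a=f\omega w_1$. By
orthogonality, $\omega p_n$ is a combination of the $U_j$ with
$n\le j\le n+2a-2$, and $U_j$ is a combination of the $p_n$ in the same
band. So $\Lambda$ has finite range. If $\Lambda$ were multiplication
by a polynomial $g$, the symmetry of $\Lambda_1$ would give
$\omega\Lambda_1u=\bar gu$ for all $u$, and $\Lambda_1$ would be
trivial.

\subsection{Pairs at large distance}

In the rest of Section 2 {\em we assume that (D) fails}. In particular,
$f$ is not rational.

For a constant vector $X=(\lambda_k,\mu_k)$ define $\lambda(z)$ and
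$\mu(z)$ as above, and consider the formal bilateral series
\[
{\cal E}_q(X)=\lambda(z)\Phi(z)-\mu(qz)\Phi(qz).
\]
Its coefficient of $z^d$ is
$\sum_kf_{d-k}\lambda_k-q^d\sum_k\mu_kf_{d+k}$. Since $\Phi$ has no
zeros on the unit circle, ${\cal E}_q(X)=0$ with $X\ne0$ implies that
both $\lambda$ and $\mu$ are nonzero.

\begin{lemma}\label{L2}
If ${\cal E}_q(X)=0$ and
${\cal E}_q(\tilde X)=z\partial_z(\lambda\Phi)$, then $X=0$.
\end{lemma}

\begin{proof}
Multiply the second equation by $\mu(qz)$ and use the first one:
\[
\big[\mu(qz)\tilde\lambda(z)-\tilde\mu(qz)\lambda(z)\big]\Phi(z)
=\mu(qz)\,z\partial_z\big[\lambda(z)\Phi(z)\big].
\]
Both sides converge on $|z|=1$. If $X\neq0$, then $\Phi'/\Phi$ is
rational. Then $f'/f$ is rational in $z$ and invariant under
$z\to1/z$, so it is rational in $x=(z+1/z)/2$. This is (D).
\end{proof}

Let $\cO=\mathbb C[[1/n]]$. A {\em formal pair of type $q$} is a series
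$X(n)=q^n\sum_{p\ge0}X_pn^{-p}$ that solves the equations $(n+d,n)$ for
all $d\in\mathbb Z$, with $F$ replaced by its expansion. Formal pairs,
too, can be multiplied by $J$ on either side.

\begin{lemma}\label{L3}
A formal pair with $X_0=0$ vanishes.
\end{lemma}

\begin{proof}
Let $X_p$, $p\ge1$, be the first nonzero coefficient. The expansion of
$F$ has no $1/n$ term, and $(n+d)^{-p}=n^{-p}-pd\,n^{-p-1}+\cdots$. The
orders $n^{-p}$ and $n^{-p-1}$ of (\ref{mn}) are therefore the
hypotheses of Lemma~\ref{L2} with $X=-pX_p$ and $\tilde X=X_{p+1}$. So
$X_p=0$, a contradiction.
\end{proof}

The next lemma shows that formal pairs control the actual ones.

\begin{lemma}\label{L4}
For each $r$ there are an injective matrix $B_0$ and an invertible
diagonal matrix $K_0$, possibly empty, with the following properties.
\begin{itemize}
\item[(a)] Each eigenvalue of $K_0$ is the type of a formal pair with
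$X_0\ne0$.
\item[(b)] Each pair in $\cM_r$ determines vectors $c(n)$ such that
\[
Y(n)=B_0c(n)+O(n^{-1})|c(n)|,\quad
c(n+1)=K_0c(n)+O(n^{-2})|c(n)| .
\]
\end{itemize}
\end{lemma}

\begin{proof}
{\em Step 1: the constraints.} The forward recurrence (\ref{rec})
expresses every $X(n+j)$, $j\ge0$, through $Y(n)$. Equation $(n+i,n+j)$
thus becomes $C_{ij}(n)Y(n)=0$ with an expandable row $C_{ij}$. Let
$\cN$ be the common kernel of the expansions of all $C_{ij}$,
$i,j\ge0$, over the field $\mathbb C((1/n))$.

Let the columns of $B(n)$ be an $\cO$-basis of the vectors in $\cN$
with entries in $\cO$. Then the constant term $B_0$ is injective.
Denote the shift $n\to n+1$ by a superscript $+$. From
$C_{ij}^+A=C_{i+1,j+1}$ we get
\[
AB=B^+K,\qquad K=K_0+K_1/n+\cdots .
\]
The backward recurrence is a linear consequence of the constraints, so
$B=\tilde AB^+K$. Hence $K_0$ is invertible.

Let $Z=Z_0+Z_1/n+\cdots$ be the first block of $B$, with rows
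$Z^\lambda_k,Z^\mu_k$. Put $K^{[d]}(n)=K(n+d-1)\cdots K(n)$ for
$d\ge0$, and $K^{[d]}(n)=K^{[-d]}(n+d)^{-1}$ for $d<0$. The $j$-th
block of $B$ is $Z(n+j)K^{[j]}(n)$. Hence $Z_0\xi\ne0$ for every
eigenvector $\xi$ of $K_0$. The constraints give, for all
$d\in\mathbb Z$,
\be
\sum_kF_{n+d,n+k}\,Z_k^\lambda(n)
=\sum_kF_{n+d+k,n}\,Z_k^\mu(n+d)\,K^{[d]}(n).
\label{Z}
\ee

{\em Step 2: $K_0$ is diagonalizable.} If $K_0\xi=q\xi$, the order
$n^0$ of (\ref{Z}) gives ${\cal E}_q(Z_0\xi)=0$. Suppose also that
$K_0\eta=q(\eta+\xi)$, so that $K_0^d\eta=q^d(\eta+d\xi)$. Applied to
$\eta$, the same order gives the second hypothesis of Lemma~\ref{L2}
with $X=Z_0\xi$ and $\tilde X=Z_0\eta$. Then $Z_0\xi=0$, a
contradiction. So we may take $K_0$ diagonal.

{\em Step 3: $K$ can be made constant.} A change of basis $B\to BG$
replaces $K$ by $(G^+)^{-1}KG$. With $G=I+G_1/n$ it adds $[K_0,G_1]$ to
$K_1$. We can therefore arrange that $K_1=K_0\Gamma$ with
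$[\Gamma,K_0]=0$. Then $K^{[d]}=K_0^d(I+d\,\Gamma/n+\cdots)$.

Apply the order $1/n$ of (\ref{Z}) to an eigenvector $\xi$. By
Lemma~\ref{L1}, $F$ contributes no correction at this order. We obtain
the hypotheses of Lemma~\ref{L2} with $X=Z_0\Gamma\xi$ and
$\tilde X=Z_1\xi$. So $Z_0\Gamma\xi=0$. As $\Gamma\xi$ lies in the same
eigenspace as $\xi$, it vanishes. Thus $K_1=0$.

Now let $K=K_0+K_pn^{-p}+\cdots$ with $p\ge2$. Take
$G=I+G'n^{1-p}+G''n^{-p}$ with $[G',K_0]=0$. This leaves the lower
orders unchanged and adds $(p-1)K_0G'+[K_0,G'']$ to $K_p$. These two
terms can cancel any $K_p$. The successive changes converge in $\cO$,
and we reach $K=K_0$. By (\ref{Z}), $q^nZ(n)\xi$ is then a formal pair,
which proves (a).

{\em Step 4: actual pairs.} Complete $B$ to a matrix invertible over
$\cO$. Let $V,V'$ be the row blocks of its inverse, so that $VB=I$ and
$V'B=0$. The rows of $V'$ annihilate $\cN$, so they are combinations of
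finitely many $C_{ij}$ with coefficients in $\mathbb C((1/n))$.

Truncate all series at a sufficiently high order. An actual pair
satisfies $C_{ij}Y=0$, hence $V'Y=O(n^{-2})|Y|$. With $c=VY$ this gives
$Y=Bc+O(n^{-2})|Y|$, so $|Y|$ and $|c|$ are comparable. Finally
$c^+=V^+AY=K_0c+O(n^{-2})|c|$, which proves (b).
\end{proof}

\subsection{Lattices with non-integer $a$}

\begin{lemma}\label{L5}
If $a$ is not an integer, a formal pair with $X_0\neq0$ has type
$q=\pm1$.
\end{lemma}

\begin{proof}
Suppose that $q\ne\pm1$. Write $x(z)=(z+1/z)/2$ and
\[
W(\Lambda)=J^2\Lambda+\Lambda J^2-(q+q^{-1})J\Lambda J
+\tfrac14(q-q^{-1})^2\Lambda .
\]
If $J\psi=x(z)\psi$, then
\be
W(\Lambda)\psi=\big(J-x(z/q)\big)\big(J-x(qz)\big)\Lambda\psi .
\label{factor}
\ee
At order $n^0$, $J$ multiplies the sequence $z^n$ by $x(z)$, while
$\Lambda$ and $\Lambda'$ map it to multiples of $(qz)^n$. By
(\ref{factor}), the formal pair $(W(\Lambda),W(\Lambda'))$ has no $n^0$
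term. Lemma~\ref{L3} gives $W(\Lambda)=0$.

Next we solve $J\psi=x(z)\psi$ by a formal series
$\psi(z)=z^n\sum_{j\ge0}g_j(z)n^{-j}$ with $g_0=1$. By (\ref{bn}), the
order $n^{-j-1}$ reads
\be
2j(z-z^{-1})\,g_j=(j-a)(j+a-1)(z+z^{-1})\,g_{j-1}+\cdots ,
\label{jost}
\ee
where the dots stand for a combination of $g_0,\ldots,g_{j-2}$ with
Laurent-polynomial coefficients. So $g_j$ is rational, with finite
poles only at $0,\pm1$. The factor $(j-a)(j+a-1)$ never vanishes, so
the pole at $z=1$ has order exactly $j$. The same recursion shows that
a solution with $g_0=0$ vanishes.

Write $\Lambda\psi(z)=(qz)^n\sum_jh_j(z)n^{-j}$. Each $h_j$ is a
combination of $g_0,\ldots,g_j$ with Laurent-polynomial coefficients,
and $h_0$ is a nonzero Laurent polynomial. The operator $J-x(z/q)$ is
injective on such series, since it multiplies the leading coefficient
by $x(qz)-x(z/q)\neq0$. By (\ref{factor}), $J-x(qz)$ annihilates
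$\Lambda\psi(z)$. Uniqueness now gives
\[
h_j(z)=h_0(z)\,g_j(qz)\qquad\mbox{for all }j .
\]
The left side is regular at $z=1/q$. The right side has a pole there as
soon as $j$ exceeds the order of vanishing of $h_0$. This is a
contradiction.
\end{proof}

\subsection{Claim [r3] and necessity in claim [r2]}

Let $a$ be non-integer. Lemmas~\ref{L4} and~\ref{L5} give $K_0^2=I$ for
every $r$. Since $\sum n^{-2}<\infty$, the vectors $K_0^nc(n)$
converge. For a nonzero pair the limit is nonzero, because
$|c(n+1)|=(1+O(n^{-2}))|c(n)|$ and $Y(n)\ne0$ for large $n$
(Section~\ref{sr1}). Thus every pair has the form
\be
X(n)=X_++(-1)^nX_-+o(1),
\label{limit}
\ee
and {\em only the zero pair tends to zero}.

Matrices of period two commute with the limit of $J^2$. By
(\ref{limit}), the pair $([J^2,\Lambda],[J^2,\Lambda'])$, of range
$r+2$, tends to zero. Hence $[J^2,\Lambda]=0$, and $\Lambda$ is
determined by the two polynomials $\Lambda1$ and $\Lambda x$. It
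follows that
\[
\Lambda=u(x)+v(x)\Pi+\beta\,x^{-1}(1-\Pi)
\]
with polynomials $u,v$ and a constant $\beta$.

The last operator has infinite range. To see this, put
$I_n=\int x^{-1}p_nw_a\,dx$ for odd $n$. Then $I_1\ne0$, and the
three-term recurrence gives $b_{n+1}I_{n+1}=-b_nI_{n-1}$ for even
$n\ge2$. So no $I_n$ vanishes, and $\beta=0$.

The outermost diagonal of $u(J)+v(J)\Pi$ shows that its range is
$\max(\deg u,\deg v)$. Equation~(\ref{dieu}) reduces to $u=\bar u$ and
the condition in (\ref{list}). The same matrices are observables on $N$
sites, and they remain linearly independent for $N\ge r+2$. By [r1]
there are no others when $N$ is large. This proves [r3]. Since $v\ne0$
implies (R), it also proves [r2] for non-integer $a$.

Finally, let $a$ be an integer and let (S) fail as well. Every
eigenvalue $q$ of $K_0$ admits a nonzero solution of
${\cal E}_q(X)=0$, so $K_0=I$. Then (\ref{limit}) holds with $X_-=0$,
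and the same argument gives $[J,\Lambda]=0$. So $\Lambda$ is
multiplication by the polynomial $\Lambda1$. This completes [r2].

\section{Discussion}

\subsection{The criterion of observability in examples}

Claim [r2] replaces a search over all band matrices by a test on one
function. The charges $e^{\beta x}$ and $(1+2\alpha x)^s$, with
$|\alpha|<1/2$ and real $\beta,s$, satisfy (D). Every even charge
satisfies (R).

For $f=1+\delta e^x$ with $\delta>0$, both ratios are nonconstant and
have period $2\pi i$, so neither is rational. For small $\delta$ this
metric is as close to $\cQ$ as we please. Yet on the infinite Legendre
lattice its only finite-range observables are the real polynomials in
$H$. For each fixed range the same is true on all long finite lattices.

The dependence on $a$ is visible for $f=\log(3+T_3(x))$. Condition (S)
holds with $q=e^{2\pi i/3}$, while (D) and (R) fail because of the
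logarithmic branch points. This charge has nontrivial finite-range
observables at $a=1,2,\ldots$ and at no other $a$.

\subsection{The location of hidden horizons}

We turn to [r4], with $2\le N<\infty$. Every metric is $\cQ p(H)$ with
a real polynomial $p$ of degree less than $N$. Its range is $\deg p$,
and it is positive exactly when $p>0$ at all energies. The tridiagonal
metrics are therefore the positive multiples of $\cQ(1+2\alpha H)$ with
$|\alpha|<1/(2E_{\max})$. The energies are the zeros of $p_N$, and the
largest one increases to $1$ \cite{Szego}. So $\gamma^{(N)}$ decreases
to $1/2$.

The formulae printed in \cite{ZG} need a separate treatment. For
$a=1/2$ our metric has diagonal elements $n+1/2$ and off-diagonal
elements $\alpha(n+1)$. The printed ones are
$\tilde\cQ_{nn}=(n+1/2)/n!$ and $\alpha/n!$. For $N\ge3$ they do not
make the Legendre Hamiltonian Hermitian. They form the matrix
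$\tilde\cQ(1+2\alpha\tilde H)$, where
\[
\tilde H_{n,n+1}=\frac1{2n+1},\qquad \tilde H_{n,n-1}=\frac n{2n+1}
\]
is a member of the family used in \cite{Gegen}.

The limit conjectured in \cite{ZG} exists for this matrix too. The
positive vector $y_n=2^{-n/2}$ satisfies $\tilde Hy=y/\sqrt2$ and
$\sum\tilde\cQ_{nn}y_n^2<\infty$. By Schur's test the symmetrized
$\tilde H$ has norm exactly $1/\sqrt2$. The largest eigenvalues of its
truncations increase to this norm, and the spectra are symmetric. The
horizon of the printed matrix therefore decreases to $1/\sqrt2$. The
recurrence behind $\tilde H$ is that of the Tricomi--Carlitz
polynomials \cite{Carlitz}.

Ref.~\cite{ZG} attributes the horizon to an unspecified observable
whose spectrum stops being real. One such observable is
$\Lambda=\Pi(1+2\alpha H)$, which solves (\ref{dieu}) because $F\Pi F$
is Hermitian. Let $\psi$ be an eigenvector of $H$ with energy $E\neq0$.
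In the basis $\psi,\Pi\psi$ we have
\be
\Lambda=\begin{pmatrix}0&1-2\alpha E\\1+2\alpha E&0\end{pmatrix},
\ee
with eigenvalues $\pm\sqrt{1-4\alpha^2E^2}$. For $E=E_{\max}$ this is a
Jordan block at $\alpha=\pm\gamma^{(N)}$, and the eigenvalues are
imaginary beyond these points. This proves [r4].

Other observables keep real spectra across the horizon. For a positive
diagonal $A$, the observable $A(1+2\alpha J)$ is similar to the
Hermitian matrix $A^{1/2}(1+2\alpha J)A^{1/2}$ at every real $\alpha$.

\section{Conclusions}

That a set of observables constrains the metric has been known since
Ref.~\cite{SGH}. Band metrics for polynomial lattices were constructed
in \cite{Gegen,ZG,Recur}, with their positivity left to numerical
tests. Refs.~\cite{Coex,Compat} study when two {\em given} operators
share a metric. The closest work on locality is Barnett's
\cite{Barnett}. It characterizes the observables of a {\em given}
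metric that are supported on a prescribed subsystem, and it finds
models in which generic subsystems have none. Claims [r2] and [r3]
concern observables that may extend over the whole lattice, and they
range over all smooth metrics and all finite ranges at once.

The constructions that prove sufficiency use classical ideas.
Conditions (D) and (S) are Pearson and $q$-Pearson equations. It is
well known that such equations lead to banded structure relations for
the derivative and for Askey--Wilson operators \cite{Shohat,Magnus}.
Related results \cite{Ismail,KJ} also work with operators of a
prescribed analytic form. Our contribution is the converse for an
arbitrary band matrix, which we have not found in the literature.

Its proof borrows several tools. Step 3 of Lemma~\ref{L4} is the
standard formal reduction of a difference system \cite{vdPS}. The
expression $W(\Lambda)$ is modelled on the Askey--Wilson relations
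\cite{Zhedanov}. The series (\ref{jost}) is a form of the classical
large-degree expansion of Gegenbauer polynomials \cite{Szego}.

Some questions remain open. We have assumed that $f$ is smooth, and our
$N_0$ is not explicit. When (D) holds we have not listed all
observables. For non-rational $f$ we have not decided whether those of
the form (\ref{pearson}) have counterparts on finite lattices. The
observables built from (D) and (S) may be unbounded, and we have not
discussed their self-adjoint extensions.

\begin{thebibliography}{99}

\bibitem{Carl} C.~M.~Bender, Rep. Prog. Phys. 70 (2007) 947.

\bibitem{ZG} M.~Znojil and H.~B.~Geyer, {\it ${\cal PT}$-symmetric
quantum systems with positive ${\cal P}$}, arXiv:1201.5058.

\bibitem{SGH} F.~G.~Scholtz, H.~B.~Geyer and F.~J.~W.~Hahne, Ann. Phys.
(NY) 213 (1992) 74.

\bibitem{Szego} G.~Szeg\H{o}, {\it Orthogonal Polynomials}, 4th ed.
(AMS, Providence, 1975).

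\bibitem{Gegen} M.~Znojil, {\it Gegenbauer-solvable quantum chain
model}, arXiv:1011.4803.

\bibitem{Carlitz} L.~Carlitz, Boll. Un. Mat. Ital. 13 (1958) 58.

\bibitem{Recur} M.~Znojil, {\it Quantum inner-product metrics via
recurrent solution of Dieudonn\'e equation}, arXiv:1201.2263.

\bibitem{Coex} M.~Znojil, I.~Semor\'adov\'a, F.~R\r{u}\v{z}i\v{c}ka,
H.~Moulla and I.~Leghrib, arXiv:1610.09396.

\bibitem{Compat} M.~Znojil, {\it Mutual compatibility/incompatibility
of quasi-Hermitian quantum observables}, arXiv:2505.00791.

\bibitem{Barnett} J.~Barnett, arXiv:2002.04703 and arXiv:2306.04044.

\bibitem{Shohat} J.~Shohat, Duke Math. J. 5 (1939) 401.

\bibitem{Magnus} A.~P.~Magnus, in {\it Orthogonal Polynomials and their
Applications}, Lecture Notes in Math. 1329 (Springer, 1988), p.~261.

\bibitem{Ismail} M.~E.~H.~Ismail, {\it Structure relations for
orthogonal polynomials}, Pacific J. Math. 240 (2009), no.~2.

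\bibitem{KJ} M.~Kenfack Nangho and K.~Jordaan, SIGMA 14 (2018) 126.

\bibitem{vdPS} M.~van der Put and M.~F.~Singer, {\it Galois Theory of
Difference Equations}, Lecture Notes in Math. 1666 (Springer, 1997).

\bibitem{Zhedanov} A.~S.~Zhedanov, Theor. Math. Phys. 89 (1991) 1146.

\end{thebibliography}

\end{document}
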